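\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Semimartingale Property of Local Times of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
The L\'evy processes of unbounded variation whose local time is a semimartingale in the space variable are determined. They are those with a non-zero Gaussian part and a L\'evy measure $\nu$ satisfying $\int_0^1x^2\nu(|y|>x)^2\,\dd x<\infty$. This extends Perkins' theorem on Brownian local time, and no symmetry or moment assumption is made. For the sum of a Brownian motion and an independent $\alpha$-stable process the condition is $\alpha<3/2$.
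\end{abstract}

\section{Introduction}

Brownian local time, regarded as a process in the space variable, is a semimartingale. At certain random times this is contained in the Ray--Knight theorems. At a fixed time it is a theorem of Perkins~\cite{Pe}, for which Jeulin~\cite{Je} gave a second proof. These results use a Markov structure in the space variable which is lost when the process jumps (see Eisenbaum and Kaspi~\cite{EK}).

Other path properties of the local times of L\'evy processes are well understood. Continuity was characterised by Barlow and Hawkes (see~\cite{Ba}). The $p$-variation results of Marcus and Rosen~\cite{MR}, Chapter~10, exclude the semimartingale property for symmetric stable processes of index less than two. Bouleau and Yor~\cite{BY} constructed integrals of deterministic functions against semimartingale local time when the jumps are summable. Feng and Zhao~\cite{FZ} proved that this local time has finite $p$-variation for all $p>2$ if the L\'evy measure integrates $|y|^{3/2}\wedge1$. For jumps of one sign there are Ray--Knight theorems by Contreras and Rivero~\cite{CR} and by Xu~\cite{Xu}, the latter in the form of a stochastic Volterra equation. To our knowledge it has remained open for which L\'evy processes Perkins' theorem holds. We answer this by a criterion in terms of the characteristic triplet. In particular, under the assumption of Feng and Zhao the local time is a semimartingale.

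The usual way to transfer a property from Gaussian processes to local times is Dynkin's isomorphism theorem, which Le Jan~\cite{LJ1} extended to non-symmetric processes using complex Gaussian measures. It describes the sum of the local time and an independent field. This is not enough here, because a sum of independent processes can be a semimartingale while a summand is not (Cheridito~\cite{Ch}). We therefore use Wilson's cycle popping to find the independent field \emph{inside} the local time. Gaussian estimates in total variation then carry over, as convolution does not increase that norm.

Throughout, $X$ is a real L\'evy process with $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$, where
$$\psi(\xi)=\tfrac12\sigma^2\xi^2-i\gamma\xi+\int_\R\big(1-e^{i\xi y}+i\xi y\one_{|y|\le1}\big)\,\nu(\dd y),$$
and we put $\bar\nu(x)=\nu(\{y:|y|>x\})$. We assume that $X$ has unbounded variation and that $\int\re(1+\psi(\xi))^{-1}\dd\xi<\infty$, which is the condition for local times to exist. Both assumptions hold if $\sigma>0$. For $q>0$ the $q$-potential measure then has a bounded, continuous, positive density $u^q$. The hitting time $T_y$ of $y$ and the local time $L^y$ satisfy
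$$\E_xe^{-qT_y}=\frac{u^q(y-x)}{u^q(0)},\qquad \E_x\int_0^\infty e^{-qt}\,\dd L^y_t=u^q(y-x),$$
and $L_t=(L^x_t)_{x\in\R}$ is the density of the occupation measure up to time $t$. If $\sigma>0$ there is a jointly continuous version, and we use it. See Sato~\cite{Sa}, Section~43, and Bertoin~\cite{Be}, Chapters~II and~V. We write $u=u^1$ and let $\zeta$ be a standard exponential variable independent of $X$.

A process indexed by an interval is called a \emph{semimartingale} if it has a c\`adl\`ag modification which is a semimartingale on compact subintervals, in the usual augmentation of its own filtration. An $L^1$-bounded process $Z$ adapted to $(\cG_x)$ is a \emph{quasimartingale} if its mean variation
$$\mathrm{MV}(Z)=\sup_{x_0<\dots<x_m}\sum_i\E\big|\E[Z_{x_{i+1}}-Z_{x_i}\mid\cG_{x_i}]\big|$$
is finite.

The results are stated in Section~2 and proved in Section~3. Section~4 compares the criterion with moment conditions on $\nu$ and treats stable jumps.

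\section{Main results}

The first theorem shows that the semimartingale property depends neither on the time nor on the interval of levels considered, and that it is decided by the Gaussian part and the small jumps. Put $\cG_x=\sigma(\zeta,\,L^v_\zeta:v\le x)$.

\begin{theorem}\label{main}
Let $X$ be as above, and let $t>0$ and $a<b$. The following are equivalent:\\
(a) For every $s>0$, $(L^x_s)_{x\in\R}$ is a continuous semimartingale.\\
(a') $(L^x_t)_{x\in[a,b]}$ is a semimartingale.\\
(b) $(L^x_\zeta)_{x\in\R}$ is a continuous quasimartingale with respect to $(\cG_x)$.\\
(b') $(L^x_\zeta)_{x\in[a,b]}$ is a semimartingale.\\
(c) $\sigma>0$ and
\begin{equation}\label{cond}
\int_0^1x^2\,\bar\nu(x)^2\,\dd x<\infty.
\end{equation}
\end{theorem}

\begin{remark}
For Brownian motion, (a) is due to Perkins~\cite{Pe}, who works in the larger excursion filtration and also computes the drift. If (c) fails, then by Stricker's theorem the local time is not a semimartingale in any filtration.
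\end{remark}

Property (b) comes from the following estimate.

\begin{theorem}\label{drift}
If (c) holds, there is a constant $C$ such that, whenever $0<y-z<1$,
$$\E\big|\E[L^y_\zeta-L^z_\zeta\mid\cG_z]\big|\le|u(y)-u(z)|+C(y-z)\,u(z).$$
\end{theorem}

\section{The proofs}

We show
$$(a)\Rightarrow(a')\Rightarrow(c)\Rightarrow(a)\qquad\text{and}\qquad(b)\Rightarrow(b')\Rightarrow(c)\Rightarrow(b).$$
An \emph{elementary integral} of $Z$ is a finite sum $I=\sum_iH_i(Z_{x_{i+1}}-Z_{x_i})$, where $x_0<x_1<\cdots$ are deterministic and $H_i$ is a measurable function of $(Z_x)_{x\le x_i}$ with $|H_i|\le1$. By the Bichteler--Dellacherie theorem (\cite{DM}, VIII.80), a c\`adl\`ag process on a compact interval is a semimartingale if and only if its elementary integrals are bounded in probability. Its sums of squared increments are then bounded in probability too. For a quasimartingale, Doob's decomposition and Burkholder's weak type inequality give
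\begin{equation}\label{weak}
P(|I|>\lambda)\le C\lambda^{-1}\big(\mathrm{MV}(Z)+\sup\nolimits_x\E|Z_x|\big)
\end{equation}
with an absolute constant. This settles $(a)\Rightarrow(a')$ and $(b)\Rightarrow(b')$.

Whenever $\sigma>0$, we multiply $X$ by a constant so that $\sigma^2=2$. We then fix $\varepsilon_0\in(0,1]$ with $\int_{|y|\le\varepsilon_0}y^2\nu(\dd y)\le1/100$ and put, for $x>0$,
$$k(\pm x)=\int_{\{x<\pm y\le\varepsilon_0\}}(|y|-x)\,\nu(\dd y),\qquad k_0(x)=k(x)+k(-x).$$
Thus $\|k\|_1\le1/200$, and $k_0$ is convex and decreasing. On $(0,1)$ it differs by a bounded function from $\int_x^1\bar\nu$. By Hardy's inequality and the bound $\int_x^{2x}\bar\nu\ge x\bar\nu(2x)$, condition \eqref{cond} is equivalent to $k\in L^2$. Let $\omega(x)=\frac12e^{-|x|}$.

\begin{lemma}\label{pot}
If $\sigma^2=2$, then $u=\omega+\omega*\kappa$ for some $\kappa\in L^1$. In particular $u,u'\in L^1\cap L^\infty$. Moreover,
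\begin{equation}\label{upp}
u''=-\delta_0+\sum_{p\ge1}(-1)^{p-1}k^{*p}+\beta,\qquad\beta\in L^1\cap L^\infty,
\end{equation}
and \eqref{cond} implies $\kappa\in L^2$.
\end{lemma}

\begin{proof}
With $\hat f(\xi)=\int e^{i\xi x}f(x)\,\dd x$, Taylor's formula gives
$$\psi(\xi)=\xi^2(1+\hat k(\xi))-i\gamma'\xi+\hat m(\xi)$$
for some $\gamma'\in\R$ and a finite signed measure $m$. Hence $(1+\psi)/(1+\xi^2)$ is $1$ plus the transform of an integrable function, and its real part is at least $1$. By Wiener's lemma its reciprocal is $1+\hat\kappa$ with $\kappa\in L^1$. As $\hat u=1/(1+\psi)$, the first claim follows. The same identity gives
$$(\delta_0+k)*u''=-\delta_0+u+\gamma'u'+m*u,$$
and inverting $\delta_0+k$ by its Neumann series yields \eqref{upp}. Finally, $\kappa=u-u''-\delta_0$ and $\|k^{*p}\|_2\le\|k\|_1^{p-1}\|k\|_2$.
\end{proof}

We begin with the necessity of (c). We may assume $b-a\le1$. Write $L=L_\zeta$ and $J=[(a+b)/2,b]$. For small $h>0$ put
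$$N=\lfloor(b-a)/(2h)\rfloor,\qquad x_l=a+lh,\qquad\Delta_lf=f(x_{l+1})-f(x_l),\quad0\le l<2N.$$
The indices $i,j$ of this grid range over $N,\dots,2N-1$, and constants do not depend on $h$. Kac's moment formula (see~\cite{FP}) states that $\E[L^{y_1}\cdots L^{y_p}]$ is the sum of $u(y_1)u(y_2-y_1)\cdots u(y_p-y_{p-1})$ over all permutations of the points. Likewise, for $q\ge1$, $f\in C_c^\infty(\R)$ and $g(x)=\int u^q(v)f(x+v)\,\dd v$,
\begin{equation}\label{kac}
\E\big[L^xL^ye^{-(q-1)\zeta}f(X_\zeta)\big]=u^q(x)u^q(y-x)g(y)+u^q(y)u^q(x-y)g(x).
\end{equation}

\begin{lemma}\label{event}
Assume (a') or (b'). There is an event $\Omega_0$ with the following properties.\\
(i) On $\Omega_0$, the elementary integrals and the sums of squared increments of $(L^x)_{x\in[a,b]}$ are bounded in probability.\\
(ii) Let $(Y_n)$ be bounded in $L^2$. Suppose that for some $c\ne0$ and all $q,f$ as above,
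\begin{equation}\label{first}
\E\big[Y_ne^{-(q-1)\zeta}f(X_\zeta)\big]\longrightarrow c\int_Ju^q(x)g(x)\,\dd x.
\end{equation}
Then $Y_n\one_{\Omega_0}$ does not tend to zero in probability.
\end{lemma}

\begin{proof}
Choose $M$ so large that, from every starting point of modulus greater than $M$, the process avoids $[a,b]$ up to time $t$ with probability at least $1/2$. Let $\Omega_0=\{\zeta<t,\,|X_\zeta|>M\}$. By the Markov property at $\zeta$, every functional $\Phi$ of the restriction to $[a,b]$ satisfies
$$P(|\Phi(L)|>\lambda,\ \Omega_0)\le2P(|\Phi(L_t)|>\lambda).$$
This gives (i) under (a'). Under (b') it is immediate.

The limit in \eqref{first} equals $c\,\E[e^{-(q-1)\zeta}f(X_\zeta)\int_JL^x\dd x]$. The variables $e^{-(q-1)\zeta}f(X_\zeta)$ span a dense subspace of $L^2(\sigma(\zeta,X_\zeta))$. Hence
$$\E[Y_n\one_{\Omega_0}]\longrightarrow c\int_0^te^{-r}\int_0^rP(X_v\in J,\ |X_r|>M)\,\dd v\,\dd r.$$
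This limit is not zero, because each $X_v$, $v>0$, has support $\R$ (\cite{Sa}, Theorem~24.10). Uniform integrability gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: each of (a') and (b') implies $\sigma>0$]
Suppose $\sigma=0$, and put
$$s_q(h)=2u^q(0)-u^q(h)-u^q(-h)=\frac1\pi\int(1-\cos h\xi)\re\frac1{q+\psi(\xi)}\,\dd\xi.$$
We first show that $s_1(h)/h$ is unbounded as $h\downarrow0$. Let $m_n=2^{-n}\int(1\wedge4^ny^2)\nu(\dd y)$ and $M_n=1+m_0+\dots+m_n$. Then $M_n=o(2^n)$ and $M_n\le3M_{n-1}$. Also $\int_{2^{-n}<|y|\le1}|y|\,\nu(\dd y)\le2M_n$, so that $M_n\to\infty$ by unbounded variation. On $[2^n,2^{n+1}]$ we have $|1+\psi|\le C2^nM_n$, and the integral of $\re\psi$ over this interval is at least $c4^nm_n$. Therefore
$$s_1(2^{-n})\ge c\,m_n/M_n^2\ge c'(M_{n-1}^{-1}-M_n^{-1}).$$
If $s_1(2^{-n})=O(2^{-n})$, summation gives $M_n^{-1}=O(2^{-n})$, which is false. So we can let $h\downarrow0$ along a sequence with $h/s_1(h)\to0$. By Lemma~\ref{event}(i),
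$$Y=\frac h{s_1(h)}\sum_i(\Delta_iL)^2$$
tends to zero in probability on $\Omega_0$. We check the assumptions of Lemma~\ref{event}(ii).

The strong Markov property gives $u^q(x\pm h)\ge u^q(x)u^q(\pm h)/u^q(0)$, whence
\begin{equation}\label{mod}
|u^q(x+h)-u^q(x)|\le s_q(h)\,\big(u^q(x)+u^q(x+h)\big)/u^q(0).
\end{equation}
Let $D=\mathrm{diag}(-1,1)$, and let $G$ be the matrix of $u(y-x)$ on $\{x_i,x_{i+1}\}$. By Kac's formula,
$$\E(\Delta_iL)^4=4!\,(u(x_i),u(x_{i+1}))\,DGDGDGD\one.$$
The row vector and $G$ differ by $O(s_1(h))$ from multiples of $\one^\top$ and $\one\one^\top$. Since $\one^\top D\one=0$, all terms with fewer than two error factors vanish. So $\E(\Delta_iL)^4\le Cs_1(h)^2$, and $Y$ is bounded in $L^2$.

The resolvent equation and \eqref{mod} give
$$s_1(h)-s_q(h)=(q-1)\int\big(u(x+h)-u(x)\big)\big(u^q(-x-h)-u^q(-x)\big)\dd x=O\big(s_1(h)s_q(h)\big),$$
so $s_q(h)\sim s_1(h)$. For $x=x_i$ and $y=x_{i+1}$, formula \eqref{kac} shows that $\frac12\E[(\Delta_iL)^2e^{-(q-1)\zeta}f(X_\zeta)]$ equals
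$$u^q(x)g(y)\big(u^q(0)-u^q(h)\big)+u^q(y)g(x)\big(u^q(0)-u^q(-h)\big)+u^q(0)\,\Delta_iu^q\,\Delta_ig.$$
As $u^q(\pm h)\le u^q(0)$, this is $s_q(h)(u^q(x)g(x)+o(1))$, uniformly in $i$. Thus \eqref{first} holds with $c=2$, a contradiction.
\end{proof}

If $\sigma^2=2$, sums of squares no longer suffice, and we construct unbounded elementary integrals. Put
$$c_m=h^{-2}\big(u((m+1)h)-2u(mh)+u((m-1)h)\big),\qquad\alpha^2=h\sum_{m=1}^N(c_m+c_{-m})^2,$$
with $\alpha\ge0$. Indicating by a superscript the variable on which a difference acts, we have $\Delta^x_m\Delta^y_l\,u(y-x)=-h^2c_{l-m}$.

\begin{lemma}\label{peaks}
We have $h\sum_{m\in\Z}|c_m|\le C$, and $|mhc_m|\le C$ for $|m|\le2N$. If $k\notin L^2$, there is a sequence $h\downarrow0$ along which
\begin{equation}\label{alpha}
\alpha\to\infty\qquad\text{and}\qquad h\sum_{0<|m|\le2N}c_m^2\le C\alpha^2.
\end{equation}
\end{lemma}

\begin{proof}
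The first bound holds because $u''$ is a finite measure. For $m\ne0$ we have $c_m=\int_{-1}^1u''((m+v)h)(1-|v|)\,\dd v$. If $p$ numbers add up to $x$, one of them has modulus at least $|x|/p$. Therefore
\begin{equation}\label{conv}
k^{*p}(x)\le p\,200^{1-p}\,k_0(|x|/p).
\end{equation}
Since $k_0(x)\le1/x$, \eqref{upp} gives $|u''(x)|\le C/|x|$ for $0<|x|\le2$. The second bound follows.

Let $k\notin L^2$ and $\Lambda(x)=\|k_0\|_{L^2(x,\infty)}$. As $x\downarrow0$ we have $\Lambda(x)\to\infty$ and $x\Lambda(x)\to0$. So there are arbitrarily small $h$ such that $x\Lambda(x)\le h\Lambda(h)$ for all $x\le h$. Take such an $h$ and write $\Lambda=\Lambda(h)$. From $xk_0(x)^2\le2\Lambda(x/2)^2$ we get $k_0(x)\le\sqrt8\,h\Lambda x^{-3/2}$ for $x\le h$. Put
$$b^{(p)}_m=\int_{-1}^1k_0\big((m+v)h/p\big)(1-|v|)\,\dd v,\qquad|b|^2=h\sum_{m=1}^Nb_m^2.$$
By Jensen's inequality, the range $m+v\ge1$ contributes at most $p^{1/2}\Lambda(h/p)\le p^{3/2}\Lambda$ to $|b^{(p)}|$. The rest contributes at most
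$$h^{-3/2}\int_0^hxk_0(x/p)\,\dd x\le2\sqrt8\,p^{3/2}\Lambda.$$
Thus $|b^{(p)}|\le7p^{3/2}\Lambda$. By convexity $b^{(1)}_m\ge k_0(mh)$, so $|b^{(1)}|\ge\Lambda-C$. Now \eqref{upp} and \eqref{conv} give
$$\alpha\ge\Lambda-C-14\Lambda\sum_{p\ge2}p^{5/2}200^{1-p}\ge\Lambda/2-C$$
and $h\sum_{0<|m|\le N}c_m^2\le C(1+\Lambda^2)$. The $c_m$ with $N<|m|\le2N$ are bounded.
\end{proof}

For $h$ in this sequence we may assume $\alpha\ge1$. Let $w_m=(c_m+c_{-m})/\alpha$ for $1\le m\le N$, and $w_m=0$ otherwise. Then $h\sum w_m^2=1$ and $h\sum|w_m|\le1$. Define
$$H_i=\sum_{m=1}^Nw_m\,\Delta_{i-m}L,\qquad Z(\lambda)=\alpha^{-1}\sum_ie^{\lambda H_i}\Delta_iL.$$
Note that $H_i$ depends only on $L^{x_0},\dots,L^{x_i}$.

\begin{lemma}\label{analytic}
There is $\lambda_0>0$, not depending on $h$, such that $Z$ is an analytic $L^2$-valued function on the complex disc $|\lambda|<\lambda_0$, with $\|Z(\lambda)\|_2\le C$.
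\end{lemma}

\begin{proof}
Let $v_0,\dots,v_{2N-1}$ be complex numbers with $h\sum|v_l|^2\le4\lambda_0^2\le1$. For bounded $f$ on $\R$ put
$$Wf(x)=\sum_lv_l\,\Delta_l[u(\cdot-x)f],\qquad\|f\|_*=\sup|f|+\Big(h^{-1}\sum_l|\Delta_lf|^2\Big)^{1/2}.$$
Since $u$ is Lipschitz, the product rule gives $\sup|Wf|\le C\lambda_0\|f\|_*$ and
$$|\Delta_mWf|\le Ch\Big(\lambda_0+h\sum_l|v_l||c_{l-m}|\Big)\|f\|_*.$$
By Young's inequality and $h\sum|c_m|\le C$, the norm of $W$ is at most $C\lambda_0$. Fix $\lambda_0$ so that this is at most $1/4$. Separating the term $l=m$ and using Cauchy--Schwarz and \eqref{alpha}, we also get
\begin{equation}\label{diffW}
|\Delta_mWf|\le Ch(\alpha+|v_m|)\|f\|_*.
\end{equation}

Let $V=\sum v_l\Delta_lL$. Kac's formula gives $\E V^p=p!\,W^p1(0)$. Applied with even $p$ to the real and imaginary parts of $V$, this shows that $\E e^{c|V|}<\infty$ for $c<2$. In particular $Z$ is analytic. Expanding the exponential and using Kac's formula again, we obtain
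\begin{equation}\label{FK}
\E[e^VL^xL^y]=G(0,x)G(x,y)g_*(y)+G(0,y)G(y,x)g_*(x),
\end{equation}
where $G(\cdot,y)=\sum_{p\ge0}W^pu(y-\cdot)$ and $g_*=\sum_{p\ge0}W^p1$. These functions are bounded by a constant. By \eqref{diffW}, $|\Delta_mg_*|$ and $|\Delta^x_mG(x,y)|$ are at most $Ch(\alpha+|v_m|)$. So is $|\Delta^y_mG(x,y)|$, because transposing $G$ amounts to reflecting $u$.

Now let $i\le j$ and $v_l=\lambda w_{i-l}+\bar\lambda w_{j-l}$. Then $v_l=0$ for $l\ge j$, and $|v_i|\le|w_{j-i}|$. For $f(x)=\Delta^y_ju(y-x)$ we have $Wf=W[f(\cdot\wedge x_j)]$. The differences of $f(\cdot\wedge x_j)$ do not involve $c_0$, so \eqref{alpha} gives $\|f(\cdot\wedge x_j)\|_*\le Ch\alpha$. By \eqref{diffW},
$$|\Delta^x_i\Delta^y_jG(x,y)|\le h^2|c_{j-i}|+Ch^2\alpha(\alpha+|w_{j-i}|).$$
The same holds for $G(y,x)$, with $c_{i-j}$ in place of $c_{j-i}$. Taking differences in \eqref{FK} gives
$$\big|\E[e^{\lambda H_i+\bar\lambda H_j}\Delta_iL\,\Delta_jL]\big|\le Ch^2\big(|c_{j-i}|+|c_{i-j}|+\alpha^2+\alpha|w_{j-i}|\big).$$
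The sum over $i\le j$ is at most $C\alpha^2$, and the terms with $i>j$ are complex conjugates of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (a') $\Rightarrow$ (c) and (b') $\Rightarrow$ (c)]
We know that $\sigma>0$. Suppose $k\notin L^2$, and let $Y=Z'(0)=\alpha^{-1}\sum_iH_i\Delta_iL$. Lemma~\ref{analytic} and Cauchy's estimates give $\|Y\|_2\le C$ and, for $0<\varepsilon<\lambda_0/2$,
$$\Big\|Y-\frac1{\varepsilon\alpha}\sum_i\sin(\varepsilon H_i)\,\Delta_iL\Big\|_2\le C\varepsilon.$$
The sum is an elementary integral, and $\alpha\to\infty$. By Lemma~\ref{event}(i), $Y\to0$ in probability on $\Omega_0$.

On the other hand, $u^q-u=(1-q)\,u*u^q$ has bounded first and second derivatives, and $g$ is Lipschitz. Together with $|mhc_{\pm m}|\le C$, formula \eqref{kac} therefore gives, uniformly in $i$ and $1\le m\le N$,
$$\E\big[\Delta_{i-m}L\,\Delta_iL\,e^{-(q-1)\zeta}f(X_\zeta)\big]=-h^2(c_m+c_{-m})\,u^q(x_i)g(x_i)+O(h^2).$$
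Hence $\E[Ye^{-(q-1)\zeta}f(X_\zeta)]=-h\sum_iu^q(x_i)g(x_i)+O(1/\alpha)$. This is \eqref{first} with $c=-1$, and contradicts Lemma~\ref{event}(ii).
\end{proof}

For the rest of the section we assume (c). We work on a finite grid, and the symbols introduced for the necessity part are free again. Let $n$ be a power of two and $F=n^{-1}\Z\cap[-n,n]$. Fix $z,y\in F$ with $|z|\le n-1$ and $0<h=y-z<1$. Constants now depend only on the law of $X$.

Kill $X$ at $\zeta$ and change time by $\sum_{x\in F}L^x$. This gives a Markov chain on $F$ with finite lifetime, whose total occupation times are $(L^x_\zeta)_{x\in F}$. Its generator is $-A$, where $A^{-1}(x,x')=u(x'-x)$. For a non-negative diagonal matrix $V$ put $G_V=(A+V)^{-1}$. We denote vectors of occupation times by $\ell$ and use two sub-probability measures on $\R_+^F$.
\begin{itemize}
\item $Q$ is the law of $\ell$ when the chain, started at $y$, first reaches $z$.
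\item $\mu_r$ is the law of $\ell$ when the chain, started at $z$, has spent time $r$ at $z$.
\end{itemize}
Both are restricted to the event that this moment comes before death. By the Feynman--Kac formula their Laplace transforms are
\begin{equation}\label{LT}
G_V(y,z)/G_V(z,z)\qquad\text{and}\qquad\exp\big(-r/G_V(z,z)\big).
\end{equation}
In particular $(\mu_r)$ is a convolution semigroup, and $\mu_r$ has mass $e^{-r/u(0)}$. For a signed measure $\eta$, let $\|\eta\|$ be its total variation norm, and let $\|\eta\|_z$ be that of its image under
$$\ell\longmapsto\Big((\ell_x)_{x\le z},\ n^{-1}\sum\nolimits_{x\in F}\ell_x\Big).$$
This map is linear, so $\|\eta*\eta'\|_z\le\|\eta\|_z\|\eta'\|$. Our aim is to bound $\|\mu_r*(Q-\delta_0)\|_z$ by a multiple of $h$.

Let $R$ be a power of $1/2$ with $4h\le R\le1$. Put $B=F\cap(z-R,z+R)$ and $B'=B\setminus\{z\}$. Let $Q^B\le Q$ and $\mu^B_r\le\mu_r$ refer to the chain killed on leaving $B$. For them \eqref{LT} holds with the principal submatrix $A_B$ in place of $A$. Let $\Pi$ be the probability measure on $\R_+^{B'}\subset\R_+^F$ with Laplace transform $\det A_{B'}/\det(A+V)_{B'}$. It is the law of the occupation field of the loop soup in $B'$, and a construction is recalled in the proof of Lemma~\ref{pop}. Put $\rho=\Pi*\mu^B_R$.

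The next proof uses the complex Gaussian measures of Le Jan~\cite{LJ1}, who also controls their total variation by a Hilbert--Schmidt norm.

\begin{lemma}\label{gauss}
We have $\|\rho\|\ge c>0$, $\int\max_x\ell_x\,\Pi(\dd\ell)\le CR$, and
$$\|\rho*(Q-\delta_0)\|_z\le Ch/R.$$
\end{lemma}

\begin{proof}
After a translation of $F$ we may take $z=0$ and $y=h$.

(i) Give the complex space $H^1(\R)$ the inner product $\langle f,g\rangle=\int(f'\bar g'+f\bar g)$, so that $f(x)=\langle f,\omega(\cdot-x)\rangle$. Identify $\mathbb C^F$, by evaluation, with the span $\cH_F$ of the $\omega(\cdot-x)$, $x\in F$. It consists of the $f\in H^1$ with $f''=f$ off $F$. Let $\cH_B$ and $\cH_{B'}$ be the subspaces of functions vanishing on $F\setminus B$ and on $F\setminus B'$. Their elements vanish outside $(-R,R)$.

Let $Tf=f+\kappa(-\,\cdot)*f$, so that $T\omega(\cdot-x)=u(x-\cdot)$. The inverse of $T$ is a bounded Fourier multiplier with real part at least $1$. Hence $\re\langle Tf,f\rangle\ge\|Tf\|^2\ge c\|f\|^2$. Let $P_F$ be the orthogonal projection on $\cH_F$, and let $S$ be the inverse of $P_FT$ on $\cH_F$. Then $Sf=\sum_x(Af)_x\,\omega(\cdot-x)$, and
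$$\cE(f,g):=\sum_{x\in F}(Af)_x\bar g_x=\langle Sf,g\rangle,\qquad\re\cE(f,f)\ge\|f\|^2,\qquad\|S\|\le C.$$
On $\cH_F$ we have $S-1=-SP_F(T-1)$ and $S^*-1=-S^*P_F(T^*-1)$. We draw two conclusions from $\kappa\in L^2$. First, convolution with $\kappa$ from $L^2(-R,R)$ to $L^2(\R)$ has Hilbert--Schmidt norm $\sqrt{2R}\,\|\kappa\|_2$. Applying this to $f$ and $f'$ gives
\begin{equation}\label{HS}
\big\|(S-1)|_{\cH_B}\big\|_{\rm HS}\le C.
\end{equation}
Second, by Young's inequality,
\begin{equation}\label{young}
|\cE(f,g)-\langle f,g\rangle|\le C\|f\|\,(\|g\|_{L^1}+\|g'\|_{L^1}).
\end{equation}

(ii) On $\{\phi\in\cH_B:\phi_0=\sqrt R\}$ consider the complex measure
$$\Gamma(\dd\phi)=\det A_{B'}\;e^{-\cE(\phi,\phi)}\prod_{x\in B'}\frac{\dd\phi_x}\pi,$$
where $\dd\phi_x$ is Lebesgue measure on $\mathbb C$. With $M=(A+V)_B$, Gaussian integration and the Schur complement formula give
$$\int e^{-\sum V_x|\phi_x|^2}\dd\Gamma=\frac{\det A_{B'}}{\det M_{B'}}\,e^{-R/M^{-1}(0,0)}.$$
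Inserting the factor $R^{-1/2}\phi_h$ multiplies the result by $M^{-1}(h,0)/M^{-1}(0,0)$. By \eqref{LT}, the images of $\Gamma$ and $R^{-1/2}\phi_h\Gamma$ under $\phi\mapsto(|\phi_x|^2)_x$ are therefore $\rho$ and $\rho*Q^B$.

The function $f_0(x)=\sinh((R-|x|)^+)/\sinh R$ lies in $\cH_B$ and has $\|f_0\|^2\le C/R$. For $f_*=A_B^{-1}(\cdot,0)/A_B^{-1}(0,0)$ we have
$$\|f_*\|^2\le\cE(f_*,f_*)=1/A_B^{-1}(0,0)=\cE(f_*,f_0)\le C\|f_*\|\,\|f_0\|.$$
So $1/A_B^{-1}(0,0)\le C/R$, and $\|\rho\|=\|\mu_R^B\|\ge c$.

Let $\Gamma_0$ be the Gaussian probability measure proportional to $|\Gamma|$. Write the compression of $S$ to $\cH_{B'}$ as $S_1+iS_2$ with $S_1,S_2$ self-adjoint, so that $1\le S_1\le C$. If $\lambda_j$ are the eigenvalues of $S_1^{-1/2}S_2S_1^{-1/2}$, then by \eqref{HS}
$$\|\Gamma\|\le\frac{|\det(S_1+iS_2)|}{\det S_1}=\prod_j(1+\lambda_j^2)^{1/2}\le C.$$
Thus $|\Gamma|\le C\Gamma_0$. The covariance of $\Gamma_0$ is $S_1^{-1}$. Its mean minimises $\re\cE(\phi,\phi)$ and so has norm at most $C\|\sqrt Rf_0\|\le C$. Consequently,
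\begin{equation}\label{lin}
\|\Lambda\|_{L^2(\Gamma_0)}\le C\|\Lambda\|\quad\text{for every linear functional $\Lambda$ on $\cH_B$.}
\end{equation}
In particular $\int|\phi_x-\phi_{x'}|^2\dd\Gamma_0\le C|x-x'|$. Dudley's entropy bound gives $\int\max_x|\phi_x|^2\dd\Gamma_0\le CR$. Hence
$$\|\mu^B_R\|\int\max_x\ell_x\,\dd\Pi\le\int\max_x\ell_x\,\dd\rho\le CR,$$
which is the second assertion.

(iii) Let $\chi$ be smooth with compact support and $|\chi|\le1$. Put $H=\chi\big((|\phi_x|^2)_{x\le0},\,n^{-1}\sum_x|\phi_x|^2\big)$. We claim that
\begin{equation}\label{claim}
\Big|\int(\phi_h-\phi_0)H\,\dd\Gamma\Big|\le ChR^{-1/2}.
\end{equation}
For $0<s<R$ let $g_s(x)=\sinh(x\wedge s)\sinh(R-(x\vee s))/\sinh R$ on $[0,R]$, and $g_s=0$ elsewhere. Both $g=g_h$ and $f=g_{R/2}$ lie in $\cH_{B'}$. We have $0\le g\le Ch$, $\|g'\|_{L^1}\le Ch$, and
$$\langle\phi,g\rangle=\phi_h-\phi_0\sinh(R-h)/\sinh R,\qquad\phi\in\cH_B.$$
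By \eqref{young} and $\sup|\phi|\le C\sqrt R\,\|\phi\|$, the functional $\phi_h-\phi_0-\cE(\phi,g)$ has norm at most $ChR^{-1/2}$. In view of \eqref{lin} it remains to bound $\int\cE(\phi,g)H\,\dd\Gamma$.

Write $\bar\partial_g=\sum_xg_x\,\partial/\partial\bar\phi_x$. Integration by parts gives $\int\bar\partial_g\Theta\,\dd\Gamma=\int\Theta\,\cE(\phi,g)\,\dd\Gamma$ for smooth $\Theta$ with polynomially bounded gradient, and likewise for $f$. Put
$$v=n^{-1}\sum_xg_x\phi_x,\qquad w=n^{-1}\sum_xf_x\phi_x,\qquad\beta=n^{-1}\sum_xf_x^2\asymp R^3.$$
Let $\chi'$ be the derivative of $\chi$ in its last variable. Since $f$ and $g$ vanish on $(-\infty,0]$, we have $\bar\partial_gH=v\chi'$ and $\bar\partial_fH=w\chi'$. Integrate by parts first along $g$ with $\Theta=H$, and then along $f$ with $\Theta=vH\bar w/(|w|^2+\varepsilon)$. This gives
\begin{equation}\label{ibp}
\int\cE(\phi,g)H\,\dd\Gamma=\int v\chi'\,\dd\Gamma
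=\lim_{\varepsilon\downarrow0}\int vH\Big[\frac{\bar w\,\cE(\phi,f)}{|w|^2+\varepsilon}-\frac{\varepsilon\beta}{(|w|^2+\varepsilon)^2}\Big]\dd\Gamma.
\end{equation}
The functionals $v$, $w$ and $\cE(\cdot,f)$ have norms at most $ChR^{3/2}$, $CR^{5/2}$ and $CR^{1/2}$. Under $\Gamma_0$ the variance of $w$ is at least $c\beta^2/\|f\|^2\ge cR^5$. So $w_*=R^{-5/2}w$ has a density on $\mathbb C$ bounded by $Ce^{-c|w_*|^2}$. By Gaussian regression, the conditional second moments of $v/(hR^{3/2})$ and $\cE(\phi,f)/R^{1/2}$ given $w_*$ are at most $C(1+|w_*|^2)$. Now $1/|w|$ is locally integrable on $\mathbb C$, and $\varepsilon(|w|^2+\varepsilon)^{-2}$ has integral $\pi$. Hence \eqref{ibp} is bounded in modulus by
$$ChR^{3/2}\big(R^{1/2}R^{-5/2}+R^3R^{-5}\big)=2ChR^{-1/2}.$$
This proves \eqref{claim}, that is, $\|\rho*(Q^B-\delta_0)\|_z\le Ch/R$. Comparing total masses and using $\|\rho\|\ge c$, we get $\|Q-Q^B\|\le1-\|Q^B\|\le Ch/R$. The last assertion follows.
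\end{proof}

We now show that a fixed proportion of $\mu_r$ has $\Pi$ as a convolution factor. The link between Wilson's algorithm and $\Pi$ is due to Le Jan~\cite{LJ2}, Chapter~8; see~\cite{CL} for non-symmetric chains. Part (i) of the proof is a standard chaining argument for local times (compare~\cite{Be}, Chapter~V).

\begin{lemma}\label{pop}
There are constants $K$ and $R_0>0$ such that, if $R\le R_0$, then $\mu_{KR}\ge\Pi*\theta$ for a positive measure $\theta$ with $1/2\le\|\theta\|\le1$.
\end{lemma}

\begin{proof}
(i) Let $\tau^x_r$ be the moment at which the chain has spent time $r$ at $x$, with $\tau^x_r=\infty$ if it dies earlier. Let $x'\ne x$, and let $V$ have the single non-zero entry $s$, at $x'$. With $D=u(0)^2-u(x'-x)u(x-x')\le C|x-x'|$ we have
$$\frac1{G_V(x,x)}=\frac{1+su(0)}{u(0)+sD}\ge s-Cs^2|x-x'|.$$
By \eqref{LT} at $x$, Chernoff's bound and the Markov property at the first visit to $x$, we get for every starting point and $d>0$
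\begin{equation}\label{two}
P\big(\tau^x_r<\infty,\ \ell_{x'}(\tau^x_r)\le r-d\big)\le\exp\big(-cd^2/(r|x-x'|)\big).
\end{equation}
Let $B_j=(z+2^{-j}R\Z)\cap(z-R,z+R)$ for $1\le2^j\le nR$. These sets increase from $\{z\}$ to $B$. Put $r_0=KR$ and $r_j=r_{j-1}-KR/(4j^2)$, so that $r_j>KR/2$. Apply \eqref{two} to each $x'\in B_j\setminus B_{j-1}$ and a nearest $x\in B_{j-1}$, with $r=r_{j-1}$ and $r-d=r_j$. If $\tau^z_{KR}<\infty$ and none of these events occurs, induction gives $\tau^x_{r_j}\le\tau^z_{KR}$ for all $x\in B_j$. Therefore
$$\mu_{KR}\big(\min\nolimits_{B'}\ell\le KR/2\big)\le\sum_{j\ge1}2^j\exp(-cK2^jj^{-4}).$$
Fix $K$ so large that this is at most $1/8$ and, by Lemma~\ref{gauss}, $\Pi(\max\ell>KR/2)\le1/8$. Choose $R_0\le1$ with $e^{-KR_0/u(0)}\ge3/4$. Then
\begin{equation}\label{half}
\mu_{KR}\big(\min\nolimits_{B'}\ell>KR/2\big)-\Pi(\max\ell>KR/2)\ge1/2.
\end{equation}

(ii) Place at each $x\in F$ a stack of independent cards. A card carries an exponential holding time of rate $A(x,x)$ and an independent arrow to the next state, which may be the cemetery. At each visit to $x$ the chain uses the next card of that stack.

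Whenever the top arrows form a cycle inside $B'$, remove the cards of this cycle. We use Wilson's cycle popping theorem (see~\cite{PW}). The procedure ends almost surely, and the collection $\mathcal C$ of removed cycles does not depend on the order of removal. Any possible $\mathcal C$ can occur together with any acyclic configuration $\mathcal T$ of top arrows on $B'$. It does so precisely when the relevant cards show the prescribed arrows, which has probability $p(\mathcal C)p(\mathcal T)$, where $p$ denotes the product of the transition probabilities.

Let $N_x$ be the number of cards removed at $x$. For $x\in B'$ let $\Psi_x$ be the sum of the first $N_x+1$ holding times of the original stack. Call \emph{reduced stacks} the stacks that remain, with the top holding time at each $x\in B'$ set to zero. By the product formula, the reduced stacks are independent of $\Psi$.

To identify the law of $\Psi$, let $P'$ be the jump matrix restricted to $B'$. By the matrix-tree theorem,
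$$\sum_{\mathcal C}p(\mathcal C)=\Big(\sum_{\mathcal T}p(\mathcal T)\Big)^{-1}=\det(1-P')^{-1}.$$
The same identity holds for the substochastic matrix $D'P'$, where $D'$ is diagonal with entries $A(x,x)/(A(x,x)+V_x)$. Hence
$$\E e^{-\sum V_x\Psi_x}=\E\prod_{x\in B'}(D'_x)^{N_x+1}=\frac{\det D'\,\det(1-P')}{\det(1-D'P')}=\frac{\det A_{B'}}{\det(A+V)_{B'}}.$$
So $\Psi$ has law $\Pi$.

(iii) Run the chain from $z$ until it has spent time $KR$ at $z$ or has died. Do this once with the original stacks and once with the reduced stacks. Let $m_x,m'_x$ be the numbers of visits and $\ell,\ell'$ the occupation vectors. The stack at $z$ is the same in both runs.

Consider the removal of a single cycle. The sequences of states before and after the removal agree until they meet this cycle. If they meet it, the first goes round it once and then continues like the second. So both runs end in the same way. The removal lowers the number of visits by one at each point of the cycle if the cycle is met, and changes no number of visits otherwise.

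Iterating, we get $m'\le m\le m'+N$. If $m'\ge1$ on $B'$, every intermediate run visits all of $B'$, so every cycle is met and $m=m'+N$. Let $E$ be the event that the reduced run survives and $m'\ge1$ on $B'$. On $E$ the original run survives and $\ell=\Psi+\ell'$. Moreover, $(\ell',\one_E)$ is independent of $\Psi$. Thus $\mu_{KR}\ge\Pi*\theta$ with $\theta=P(\ell'\in\cdot\,,\,E)$.

Finally, if the original run survives and $\ell>\Psi$ on $B'$, then $m>N$ on $B'$, and $E$ occurs. By \eqref{half}, $P(E)\ge1/2$.
\end{proof}

\begin{lemma}\label{key}
The measure $U=\int_0^\infty\mu_r\,\dd r$ satisfies $\|U*U*(Q-\delta_0)\|_z\le Ch$.
\end{lemma}

\begin{proof}
Let $4h\le R\le R_0$. By Lemmas~\ref{gauss} and~\ref{pop},
$$\mu_{(K+1)R}=\mu_R*\mu_{KR}=\rho*\theta+\eta,\qquad\eta\ge0,\quad\|\eta\|\le1-c/2.$$
Choose an integer $p$ with $(1-c/2)^p\le1/4$, and put $K'=p(K+1)$. Then $\mu_{K'R}=\rho*\theta'+\eta^{*p}$ with $\|\theta'\|\le p$. Let $d(R)=\|\mu_{2K'R}*(Q-\delta_0)\|_z$. Inserting this decomposition in one factor of $\mu_{K'R}*\mu_{K'R}$ gives
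$$d(R)\le Ch/R+\tfrac14\,d(R/2).$$
Since $d\le2$, this also holds for $R<4h$, provided $C\ge8$. Iteration yields $d(R)\le2Ch/R$ for every $R=2^{-j}\le R_0$. By the semigroup property,
$$\|\mu_r*(Q-\delta_0)\|_z\le Ch(1+r^{-1})\,e^{-r/u(0)},\qquad r>0.$$
Now use $U*U=\int_0^\infty r\mu_r\,\dd r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drift}, and of Theorem~\ref{main}, (c) $\Rightarrow$ (b)]
The process $-X$ also satisfies (c). Its chain on $F$, the dual chain, has generator $-A^\top$, and hence the same $\mu_r$ and $U$. So Lemma~\ref{key} also holds for the measure $\hat Q$ defined like $Q$ from the dual chain.

Let $P_x$ be the law of the total occupation vector of the chain started at $x$. Let $\hat U_x$ be the measure with Laplace transform $G_V(0,x)$. It is the law of the occupation vector at time $s$ of the dual chain started at $x$, restricted to the event that this chain is then at $0$, and integrated over $s$. Differentiating the Laplace transform $(G_VA\one)(0)$ of $P_0$ shows that
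$$M_x(\dd\ell):=\ell_x\,P_0(\dd\ell)=(\hat U_x*P_x)(\dd\ell),\qquad\|M_x\|=u(x).$$
Splitting paths at their first visit to $z$ gives $P_y\ge Q*P_z$ and $\hat U_y\ge\hat Q*\hat U_z$. So $M_y-\hat Q*Q*M_z$ is a positive measure, of mass
$$u(y)-u(z)\,u(h)u(-h)/u(0)^2\le|u(y)-u(z)|+Chu(z).$$
Splitting at the last visit to $z$ shows that each of $P_z$ and $\hat U_z$ is the convolution of $U$ with a positive measure. Hence $M_z=U*U*\eta$ with $\eta\ge0$ and $\|\eta\|=u(z)/u(0)^2$. Since
$$\hat Q*Q-\delta_0=\hat Q*(Q-\delta_0)+(\hat Q-\delta_0),$$
Lemma~\ref{key} gives $\|M_y-M_z\|_z\le|u(y)-u(z)|+Chu(z)$.

The constant does not depend on $n$. As $L_\zeta$ is continuous with compact support, $n^{-1}\sum_{x\in F}L^x_\zeta\to\zeta$. Letting $n\to\infty$, we obtain
$$\big|\E\big[\chi(L^{x_1}_\zeta,\dots,L^{x_p}_\zeta,\zeta)\,(L^y_\zeta-L^z_\zeta)\big]\big|\le|u(y)-u(z)|+Chu(z)$$
for all dyadic $x_1,\dots,x_p\le z$ and continuous $\chi$ with $|\chi|\le1$. This is Theorem~\ref{drift} for dyadic $y,z$. The general case follows by approximating $y$ and $z$ from the right, as $x\mapsto L^x_\zeta$ is continuous in $L^1$. Since $hu(z)\le\int_z^y(u+|u'|)$, summation over a partition gives $\mathrm{MV}(L_\zeta)\le C(\|u\|_1+\|u'\|_1)<\infty$.
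\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (c) $\Rightarrow$ (a)]
(i) Let $v_j(r)$ be the sum in the definition of the mean variation of $L_r$, taken in its own filtration along $2^{-j}\Z$. It increases with $j$, and by $L^1$-continuity its limit is $\mathrm{MV}(L_r)$. Conditioning on $\zeta$ shows that $\int_0^\infty e^{-r}v_j(r)\,\dd r$ is the corresponding sum for $L_\zeta$ and $(\cG_x)$. By (b) and monotone convergence, $\mathrm{MV}(L_r)<\infty$ for almost every $r$.

(ii) Now fix any $t>0$, and let $\varepsilon>0$. As $x\to0$, $\E e^{-T_x}=u(x)/u(0)\to1$. So we can choose $z>0$ such that $T=T_{2z}$ satisfies $P(T<t)>1-\varepsilon$. By (i) we can then choose $s\in(0,t)$ such that $\mathrm{MV}(L_{t-s})<\infty$ and the event $E=\{\sup_{[0,s]}X<z\}$ has probability greater than $1-\varepsilon$. Split every elementary integral of $L_t$ as $I^-+I^+$, where $I^-$ is the part over $(-\infty,z]$.

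On $E$ the increments in $I^+$ are those of $L_t-L_s$. Given the path up to time $s$, this process is a translate of a copy of $L_{t-s}$, and the integrands are functions of its past. By \eqref{weak}, the $I^+$ are bounded in probability on $E$.

The $I^-$ are functionals of $L_t|_{(-\infty,z]}$, and the same functionals of $L_\zeta$ are bounded in probability by (b). It is therefore enough to show that the law of $L_t|_{(-\infty,z]}$ on $\{T<t\}$ is absolutely continuous with respect to that of $L_\zeta|_{(-\infty,z]}$. Put
$$\Xi=\one_{T<t}\int_T^t\one\{X>z\text{ on }[T,r]\}\,\dd L^{2z}_r,\qquad\beta(\dd r)=\E_{2z}\big[\one\{X>z\text{ on }[0,r]\}\,\dd L^{2z}_r\big].$$
Then $\Xi>0$ almost surely on $\{T<t\}$. Also $\beta(\dd r)\le p_r(0)\,\dd r$, where $p_r$ is the continuous density of $X_r$. A piece of path from $2z$ to $2z$ which stays above $z$ adds no local time on $(-\infty,z]$. Applying the Markov property at both ends of this piece, we get for every functional $\Phi\ge0$ of the restriction to $(-\infty,z]$
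$$\E[\Phi(L_t)\,\Xi]=\int_0^t\E\big[\Phi(L_{t-r})\,;\ T<t-r\big]\,\beta(\dd r).$$
If $\Phi(L_\zeta)=0$ almost surely, the integrand vanishes for almost every $r$. Then $\Phi(L_t)=0$ almost surely on $\{T<t\}$, as required.

So the elementary integrals of $L_t$ are bounded in probability on an event of probability at least $1-2\varepsilon$. As $\varepsilon$ is arbitrary, $L_t$ is a semimartingale.
\end{proof}

\section{Moment conditions and stable jumps}

Condition \eqref{cond} is close to a moment condition of order $3/2$ on the small jumps, but is not equivalent to one.

\begin{proposition}
Let $\sigma>0$ and $t>0$.\\
(a) If $\int_{|y|\le1}|y|^{3/2}\nu(\dd y)<\infty$, then $L_t$ is a semimartingale.\\
(b) If $L_t$ is a semimartingale, then $\bar\nu(x)=o(x^{-3/2})$ as $x\downarrow0$.\\
(c) Let $\bar\nu(x)\asymp x^{-\alpha}|\log x|^{-\beta}$ as $x\downarrow0$, with $0<\alpha<2$ and $\beta\in\R$. Then $L_t$ is a semimartingale if and only if $\alpha<3/2$, or $\alpha=3/2$ and $\beta>1/2$.
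\end{proposition}

\begin{proof}
In (a), the function $x^{3/2}\bar\nu(x)$ is bounded and $x^{1/2}\bar\nu(x)$ is integrable on $(0,1)$, so \eqref{cond} holds. Part (b) follows from $x^3\bar\nu(x)^2\le3\int_0^xv^2\bar\nu(v)^2\dd v$. Part (c) is a direct evaluation of \eqref{cond}.
\end{proof}

Continuous semimartingales have finite $p$-variation for every $p>2$, so part (a) strengthens the variation theorem of Feng and Zhao~\cite{FZ} under the same assumption. The cases $\alpha=3/2$, $1/2<\beta\le1$ in part (c) lie outside that assumption.

Taking $\beta=0$, the local time of a Brownian motion plus an independent $\alpha$-stable process, $0<\alpha<2$, is a semimartingale exactly when $\alpha<3/2$, whatever the skewness and the drift. With $H=(3-\alpha)/2$ the boundary is $H=3/4$, which is also the threshold found by Cheridito~\cite{Ch} for the sum of a Brownian motion and an independent fractional Brownian motion.

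\end{document}
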